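\documentclass[a4paper,reqno,10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\title{Principal eigenvalues for fully nonlinear equations in punctured balls by shooting from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Birindelli, Demengel and Leoni on the existence, regularity and stability of the principal eigenpair of
$$F(D^2u)+\bar\lambda_\gamma\frac{u}{r^\gamma}=0\ \hbox{ in } B(0,1)\setminus\{0\},\qquad u=0\ \hbox{ on }\partial B(0,1),$$
where $0<\gamma<2$ and $F$ is uniformly elliptic, rotationally invariant and positively homogeneous. We solve the radial equation inwards from $r=1$ and show that $\bar\lambda_\gamma$ is the threshold beyond which the solution acquires a zero. The argument also yields their theorems for $\gamma=2$ and $\gamma>2$. For $\gamma=2$ it gives an eigenfunction and a formula for the eigenvalue for every such $F$, and not only for Pucci's operators.
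\end{abstract}

\section{Introduction}

Let $B$ be the open unit ball of $\R^N$, $B^*=B\setminus\{0\}$ and $r=|x|$. This paper concerns positive radial solutions of the eigenvalue problem
\begin{equation}\label{P}
\left\{\begin{array}{cl}
F(D^2u)+\mu\, r^{-\gamma}u=0&\hbox{ in } B^*\\[1ex]
u=0&\hbox{ on }\partial B
\end{array}\right.
\end{equation}
with $\gamma>0$ and $F$ fully nonlinear. The problem was studied by Birindelli, Demengel and Leoni in \cite{BDL}. Our purpose is to prove their main results using only the Cauchy--Lipschitz theorem and the definition of a viscosity supersolution.

For the Laplacian with $N>2$, the principal eigenvalue is the infimum of a Rayleigh quotient. This infimum is attained if $\gamma<2$, it equals Hardy's constant $(N-2)^2/4$ and is not attained if $\gamma=2$, and it is zero if $\gamma>2$.

No such quotient is available for the operators considered here. As in \cite{BDL}, $F$ is a continuous function on symmetric $N\times N$ matrices and there are constants $0<\lambda\le\Lambda$ such that, for all $M$,
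\begin{align}
\lambda\,{\rm tr}\,P\le F(M+P)-F(M)&\le\Lambda\,{\rm tr}\,P&&\hbox{for } P\ge0,\label{ell}\\
F(O^tMO)&=F(M)&&\hbox{for $O$ orthogonal},\label{rot}\\
F(tM)&=tF(M)&&\hbox{for } t>0.\label{hom}
\end{align}
For an open set $\Omega$ and a positive $V\in C(\Omega)$, the principal eigenvalue in the sense of Berestycki, Nirenberg and Varadhan \cite{BNV} is
\begin{equation}\label{def}
\bar\lambda(F,V,\Omega)=\sup\{\nu:\ \exists\, v\in C(\Omega),\ v>0,\ F(D^2v)+\nu Vv\le0\hbox{ in }\Omega\}.
\end{equation}
The inequality is meant in the viscosity sense: $F(D^2\psi(x_0))+\nu V(x_0)v(x_0)\le0$ whenever a $C^2$ function $\psi$ touches $v$ from below at $x_0$. Constants are admissible for $\nu=0$, so $\bar\lambda\ge0$. It follows from the definition that $\bar\lambda$ does not decrease when $F$, $V$ or $\Omega$ is made smaller. We set
$$\bar\lambda_\gamma=\bar\lambda_\gamma(F)=\bar\lambda(F,r^{-\gamma},B^*),$$
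and we write $\bar\lambda'_\gamma$ for the same supremum restricted to radial $v\in C^2(B^*)$.

Conditions \eqref{ell} and \eqref{hom} imply $\M^-\le F\le\M^+$, where
$$\M^+(M)=\Lambda\,{\rm tr}\,M^+-\lambda\,{\rm tr}\,M^-,\qquad \M^-(M)=\lambda\,{\rm tr}\,M^+-\Lambda\,{\rm tr}\,M^-$$
are Pucci's operators. Their effective dimensions are
$$\tilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad \tilde N_-=\frac\Lambda\lambda(N-1)+1 .$$
We keep the standing assumptions of \cite{BDL}, namely \eqref{ell}--\eqref{hom}, $\gamma>0$ and $\tilde N_+>2$. We also put $r_\epsilon=(r^2+\epsilon^2)^{1/2}$ and $A_\delta=\{\delta<|x|<1\}$.

The main theorem is the following one, which is \cite[Theorem 1.1]{BDL}.

\begin{theo}\label{T1}
Let $0<\gamma<2$.
\begin{itemize}
\item[(i)] One has $\bar\lambda_\gamma=\bar\lambda'_\gamma>0$, and problem \eqref{P} with $\mu=\bar\lambda_\gamma$ has a radial solution $u\in C(\overline B)\cap C^2(B^*)$ with $u>0$ in $B$. On $\overline B$ this solution is $C^1$ if $\gamma<1$, Lipschitz if $\gamma\le1$, and $(2-\gamma)$-H\"older if $\gamma>1$.
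\item[(ii)] The eigenvalues of the regularized problems converge:
$$\bar\lambda_\gamma=\lim_{\epsilon\to0}\bar\lambda(F,r_\epsilon^{-\gamma},B)=\lim_{\delta\to0}\bar\lambda(F,r^{-\gamma},A_\delta).$$
\end{itemize}
\end{theo}

The next statement contains \cite[Theorem 1.2]{BDL}, where (i) and (ii) are obtained for Pucci's operators and the existence of an eigenfunction for general $F$ is left open.

\begin{theo}\label{T2}
Let $\gamma=2$.
\begin{itemize}
\item[(i)] One has
\begin{equation}\label{hardy}
\bar\lambda_2(F)=\max_{k\ge0}\Big[-k\,F\big({\rm diag}(k+1,-1,\dots,-1)\big)\Big],
\end{equation}
and \eqref{P} with $\mu=\bar\lambda_2(F)$ has a positive, unbounded, radial solution. In particular,
$$\bar\lambda_2(\M^+)=\Lambda\frac{(\tilde N_+-2)^2}{4},\qquad \bar\lambda_2(\M^-)=\lambda\frac{(\tilde N_--2)^2}{4},$$
with respective eigenfunctions $r^{-(\tilde N_\pm-2)/2}(-\ln r)$.
\item[(ii)] One has
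$$\bar\lambda_2(F)=\lim_{\gamma\uparrow2}\bar\lambda_\gamma(F)=\lim_{\delta\to0}\bar\lambda(F,r^{-2},A_\delta)=\lim_{\epsilon\to0}\bar\lambda(F,r_\epsilon^{-2},B).$$
\item[(iii)] Even without \eqref{rot},
$$\Lambda\frac{(\tilde N_+-2)^2}{4}\le\bar\lambda_2(F)\le\lambda\frac{(\tilde N_--2)^2}{4}.$$
\end{itemize}
\end{theo}

The last result is stated in \cite[Theorem 1.3]{BDL} for $\bar\lambda'_\gamma$.

\begin{theo}\label{T3}
If $\gamma>2$, then $\bar\lambda_\gamma=\bar\lambda'_\gamma=0$.
\end{theo}

The proof of Theorem \ref{T1} in \cite{BDL} builds a theory of the singular Dirichlet problem: a comparison principle with no condition at the origin, solvability, compactness, and then a maximum principle and solvability below $\bar\lambda'_\gamma$. The eigenfunction comes from a blow-up argument. The identity $\bar\lambda'_\gamma=\bar\lambda_\gamma$ comes last, and relies on symmetry results and on the eigenvalue theory for regular coefficients. The cases $\gamma=2$ and $\gamma>2$ require, respectively, a weighted variational problem and a bootstrap. See \cite{L} for a survey, and \cite{D2,BDL2} for extensions to degenerate operators.

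We need none of those intermediate results, and we do not reprove them. We solve the radial equation with data $u(1)=0$, $u'(1)=-1$, so that no problem is ever solved at the singular point. Let $\mu_*$ be the infimum of the $\mu\ge0$ for which the solution vanishes somewhere in $(0,1)$. Vanishing is an open condition, so the solution for $\mu_*$ is positive, and it is the eigenfunction. The solutions that do vanish are test functions living on annuli. They give at one stroke the identity $\bar\lambda_\gamma=\mu_*$ and the upper bound in every stability statement.

The tools are classical. For linear equations, the link between positive solutions and the absence of pairs of zeros belongs to Sturm's theory \cite[Chapter XI]{H}. ODE methods for radial fully nonlinear eigenvalues were developed in \cite{BEQ,D1,EFQ,II}, and we solve for $u''$ as in \cite[Lemma 2.1]{EFQ}. Shooting is used in annuli in \cite{GLP}, and from the origin, for Pucci's operators, in \cite[Section 2.2]{BDL}. The exponent $m$ below is that of the fundamental solution $r^{1-m}$, see \cite{ASS}. Integrating inequalities for a power of $r$ times $u'$, and maximizing a quotient after a small dilation, are standard devices, also found in \cite[Lemma 2.1 and Theorem 2.7]{BDL}. Section 3 uses the usual Riccati variable $-ru'/u$; compare \cite{MNP}. What we contribute is the observation that shooting inwards in the parameter $\mu$ makes these tools sufficient.

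\section{The case $\gamma<2$: proof of Theorem \ref{T1}}

The first two subsections hold for every $\gamma>0$ and will be used again in Sections 3 and 4.

\subsection{The radial equation and the construction of the eigenfunction}

Set $G(a,b)=F({\rm diag}(a,b,\dots,b))$. By \eqref{rot}, $F(D^2u)=G(u'',u'/r)$ for radial $u$. The function $G$ is positively homogeneous and Lipschitz, and its difference quotients in $a$ lie in $[\lambda,\Lambda]$. Hence the equation $G(a,b)+c=0$ has a unique solution $a=H(b,c)$. The function $H$ is positively homogeneous, and
$$\lambda\,|H(b,c)-H(b',c')|\le\Lambda(N-1)|b-b'|+|c-c'| .$$
By the Cauchy--Lipschitz theorem, for each $\mu\ge0$ the problem
\begin{equation}\label{ode}
u''=H\Big(\frac{u'}{r},\mu r^{-\gamma}u\Big),\qquad u(1)=0,\quad u'(1)=-1,
\end{equation}
has a unique solution $u_\mu\in C^2((0,1])$, and $\mu\mapsto u_\mu$ is continuous into $C^1([\rho,1])$ for each $\rho\in(0,1)$. Every $u_\mu$ solves \eqref{P}. Its zeros are simple, by uniqueness. Define
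$$S=\{\mu\ge0:\ u_\mu\hbox{ vanishes somewhere in }(0,1)\}.$$
If $\mu\notin S$, then $u_\mu>0$ in $(0,1)$. If $\mu\in S$, let $a_\mu$ be the largest zero of $u_\mu$ in $(0,1)$; then $u_\mu>0$ in $(a_\mu,1)$ and $u_\mu'(a_\mu)>0$.

The assumption $\tilde N_+>2$ means $\lambda(N-1)>\Lambda$. Together with $\M^-\le F\le \M^+$, it gives
\begin{equation}\label{signs}
G(1,-1)<0<G(-1,1).
\end{equation}
In particular, there is a unique $m>1$ such that $G(m,-1)=0$.

\begin{lemma}\label{basic}
Let $\mu\ge0$ and $u=u_\mu$.
\begin{itemize}
\item[(i)] At every point where $u\ge0\ge u'$,
\begin{equation}\label{flux}
\frac\mu\Lambda\, r^{m-\gamma}u\le(-r^mu')'\le\frac\mu\lambda\, r^{m-\gamma}u .
\end{equation}
\item[(ii)] If $\mu\notin S$, then $u'\le0$ in $(0,1]$ and, with $c_0=1/(2^m(m+1)\Lambda)$,
\begin{equation}\label{drop}
u(\rho)-u(2\rho)\ge c_0\,\mu\,\rho^{2-\gamma}u(\rho)\qquad\hbox{for } 0<\rho\le\tfrac12 .
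\end{equation}
In particular, $c_0\mu\le\rho^{\gamma-2}$ for these $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Where $u'\le0$, homogeneity gives $G(-mu'/r,u'/r)=0$. Subtracting this from the equation $G(u'',u'/r)=-\mu r^{-\gamma}u$, we get
$$\alpha\,(u''+mu'/r)=-\mu r^{-\gamma}u\qquad\hbox{for some }\alpha=\alpha(r)\in[\lambda,\Lambda],$$
and \eqref{flux} follows.

(ii) Where $u'>0$, the equation and \eqref{signs} give $G(u'',u'/r)\le0<G(-u'/r,u'/r)$, so that $(ru')'<0$. Thus, if $u'(r_1)>0$, the function $ru'$ keeps growing as $r$ decreases from $r_1$. Then $u'(r)\ge r_1u'(r_1)/r$ in $(0,r_1]$ and $u\to-\infty$ at $0$, which is impossible. Hence $u'\le0$.

Now let $\rho\le r\le2\rho$. We integrate the first inequality in \eqref{flux} over $(\sigma,r)$, discard the term $-\sigma^mu'(\sigma)\ge0$, and let $\sigma\to0$. Since $s^{-\gamma}u(s)$ is nonincreasing,
$$-(2\rho)^mu'(r)\ge-r^mu'(r)\ge\frac\mu\Lambda\int_0^\rho s^{m-\gamma}u(s)\,ds\ge\frac{\mu\,\rho^{m+1-\gamma}}{\Lambda(m+1)}\,u(\rho).$$
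Integration over $r\in(\rho,2\rho)$ gives \eqref{drop}. The last claim follows from $u(2\rho)\ge0$ and $u(\rho)>0$.
\end{proof}

\begin{prop}\label{shoot}
The set $S$ is not empty, and $\mu_*:=\inf S$ does not belong to $S$. Thus $u_*:=u_{\mu_*}$ is a positive, radial, nonincreasing solution of \eqref{P} with $\mu=\mu_*$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(ii) with $\rho=\frac12$, all large $\mu$ belong to $S$. Next, $0\notin S$: otherwise $u_0$ would have a critical point, and would be constant by uniqueness. Finally, for $\mu\in S$ the function $u_\mu$ changes sign in $(0,1)$, and this persists for nearby $\mu$. So $S$ is an open subset of $\R$ and does not contain its infimum.
\end{proof}

\subsection{The identification of the eigenvalue}

\begin{prop}\label{upper}
Let $\Omega_n\subset B$ be open and let $V_n\in C(\Omega_n)$ be positive. Assume that every compact $K\subset B^*$ is contained in $\Omega_n$ for large $n$, and that $V_n\to r^{-\gamma}$ uniformly on $K$. Then
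$$\limsup_{n\to\infty}\bar\lambda(F,V_n,\Omega_n)\le\mu_* .$$
\end{prop}

\begin{proof}
Fix $\mu\in S$ and $T>1$. On the compact annulus $K=\{a_\mu\le T|x|\le1\}\subset B^*$, consider $\phi(x)=u_\mu(T|x|)$. This function is positive inside $K$, vanishes on $\partial K$, and solves
$$F(D^2\phi)=-\mu T^{2-\gamma}r^{-\gamma}\phi .$$
Take $n$ so large that $K\subset\Omega_n$, and let $(\nu,v)$ be admissible in the definition of $\bar\lambda(F,V_n,\Omega_n)$. The maximum of $\phi/v$ over $K$ is a number $t>0$, attained at an interior point $x_0$. Then $\phi/t$ touches $v$ from below at $x_0$, and therefore
$$\big(-\mu T^{2-\gamma}|x_0|^{-\gamma}+\nu V_n(x_0)\big)\,v(x_0)\le0 .$$
It follows that
$$\bar\lambda(F,V_n,\Omega_n)\le\mu\, T^{2-\gamma}\max_K\frac{r^{-\gamma}}{V_n}.$$
Let $n\to\infty$, then $T\to1$, and take the infimum over $\mu\in S$.
\end{proof}

\begin{cor}\label{ident}
For every $\gamma>0$,
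$$\mu_*=\bar\lambda'_\gamma=\bar\lambda_\gamma=\lim_{\delta\to0}\bar\lambda(F,r^{-\gamma},A_\delta).$$
\end{cor}

\begin{proof}
Proposition \ref{shoot} and the definitions give $\mu_*\le\bar\lambda'_\gamma\le\bar\lambda_\gamma\le\bar\lambda(F,r^{-\gamma},A_\delta)$. By Proposition \ref{upper}, the upper limit of the last term as $\delta\to0$ is at most $\mu_*$.
\end{proof}

\subsection{Regularity at the origin and stability}

\begin{prop}\label{reg}
If $\gamma<2$, then $\mu_*>0$ and, for some constant $C$,
$$0\le-u_*'(r)\le C\,r^{1-\gamma}\qquad\hbox{in }(0,1].$$
\end{prop}

\begin{proof}
Set $\kappa=\lambda(m+1-\gamma)>0$. For $\mu\in S$, let $M_\mu=u_\mu(s_\mu)>0$ be the maximum of $u_\mu$ on $[a_\mu,1]$. We claim that
\begin{equation}\label{grad}
-u_\mu'(r)\le\frac{\mu M_\mu}{\kappa}\,r^{1-\gamma}\qquad\hbox{for } a_\mu\le r\le1 .
\end{equation}
This is obvious if $u_\mu'(r)\ge0$. Otherwise, since $u_\mu'(a_\mu)>0$, there is a last zero $s$ of $u_\mu'$ in $(a_\mu,r)$, and \eqref{grad} follows by integrating the second inequality in \eqref{flux} over $(s,r)$. A further integration gives
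\begin{equation}\label{osc}
M_\mu-u_\mu(r)\le\frac{\mu\, r^{2-\gamma}}{\kappa(2-\gamma)}\,M_\mu\qquad\hbox{for } s_\mu\le r\le1 .
\end{equation}
The choice $r=1$ shows that $\mu\ge\kappa(2-\gamma)$. Hence $\mu_*>0$.

Now take $\mu_n\in S$ with $\mu_n\to\mu_*$, and write $u_n,a_n,s_n,M_n$ for the corresponding objects. Fix $\rho\in(0,1)$ such that $\mu_n\rho^{2-\gamma}\le\kappa(2-\gamma)/2$ for all $n$. Either $s_n\ge\rho$, or \eqref{osc} gives $M_n\le2u_n(\rho)$. In both cases $M_n\le2\max_{[\rho,1]}u_n$. Since $u_n\to u_*$ uniformly on $[\rho,1]$, the sequence $M_n$ is bounded.

Moreover $a_n\to0$. Indeed, a limit point in $(0,1)$ would be a zero of $u_*$. If instead $a_n\to1$ along a subsequence, then $s_n\to1$ along it, and $u_*'(1)=\lim u_n'(s_n)=0$, contrary to \eqref{ode}. We may therefore pass to the limit in \eqref{grad} at each fixed $r\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
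(i) By Corollary \ref{ident} and Proposition \ref{reg}, $\bar\lambda_\gamma=\bar\lambda'_\gamma=\mu_*>0$ and
$$0\le u_*(s)-u_*(r)\le\frac{C}{2-\gamma}\,(r^{2-\gamma}-s^{2-\gamma})\qquad\hbox{for } 0<s\le r\le1 .$$
So $u_*$ extends continuously to $\overline B$, with $u_*(0)>0$. The extension is Lipschitz if $\gamma\le1$ and $(2-\gamma)$-H\"older if $\gamma>1$. If $\gamma<1$, its gradient tends to zero at the origin, so it is $C^1$.

(ii) The limit in $\delta$ is contained in Corollary \ref{ident}. For the limit in $\epsilon$, by Proposition \ref{upper} it suffices to show that $\bar\lambda(F,r_\epsilon^{-\gamma},B)\ge\mu_*$. This will follow if, in the viscosity sense,
$$F(D^2u_*)+\mu_*r_\epsilon^{-\gamma}u_*\le0\qquad\hbox{in } B.$$
In $B^*$ the inequality holds classically, because $r_\epsilon^{-\gamma}\le r^{-\gamma}$. At the origin there is no test function. Indeed, \eqref{drop} and the monotonicity of $u_*$ give $u_*(r)\le u_*(0)-c\,r^{2-\gamma}$ for some $c>0$. A $C^2$ function $\psi$ touching $u_*$ from below at $0$ would then satisfy, for small $x$,
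$$\psi(x)+\psi(-x)-2\psi(0)\le-2c\,|x|^{2-\gamma}.$$
This is impossible, since the left-hand side is $O(|x|^2)$ and $\gamma>0$.
\end{proof}

\section{The case $\gamma=2$: proof of Theorem \ref{T2}}

By Proposition \ref{shoot} and Corollary \ref{ident}, $\bar\lambda_2=\mu_*$ and $u_*$ is a positive radial eigenfunction. We begin by computing $\mu_*$.

\begin{proof}[Proof of (i)]
For $k\ge0$, let $h(k)=-G(k^2+k,-k)$, which is the bracket in \eqref{hardy}. The function $v=r^{-k}$ solves $F(D^2v)+h(k)r^{-2}v=0$ in $B^*$. Hence $\bar\lambda_2\ge h(k)$ for all $k\ge0$.

For the converse, regard $p=-ru_*'/u_*\ge0$ as a function of $t=\ln r\in(-\infty,0)$. By \eqref{ode} and the homogeneity of $H$,
$$\frac{dp}{dt}=p^2+p-H(-p,\mu_*).$$
This is a scalar autonomous equation with locally Lipschitz right-hand side, so $p$ is monotone. It is increasing, because $p\to+\infty$ as $t\to0$. Consequently $p$ has a finite limit $k_*\ge0$ as $t\to-\infty$, and $k_*$ must be an equilibrium. Thus $k_*^2+k_*=H(-k_*,\mu_*)$, that is, $h(k_*)=\mu_*$. This proves \eqref{hardy}.

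Since $h(k)>0$ for $0<k<m-1$, we have $\mu_*>0$. By \eqref{drop}, $u_*(\rho)\ge(1+c_0\mu_*)u_*(2\rho)$ for $\rho\le\frac12$, so $u_*$ is unbounded.

For $\M^+$ and $\M^-$ one has, respectively,
$$h(k)=\Lambda k(\tilde N_+-2-k)\qquad\hbox{and}\qquad h(k)=\lambda k(\tilde N_--2-k).$$
The maxima are attained at $k=(\tilde N_\pm-2)/2$ and have the stated values. For this $k$, the function $w=r^{-k}(-\ln r)$ solves the Euler equation
$$w''+(\tilde N_\pm-1)\frac{w'}{r}=-k^2\frac{w}{r^2}.$$
It is decreasing and convex in $(0,1)$, as a product of two positive, decreasing, convex functions. So the left-hand side equals $\M^+(D^2w)/\Lambda$, respectively $\M^-(D^2w)/\lambda$, and $w$ is an eigenfunction.
\end{proof}

\begin{proof}[Proof of (ii)]
The limit in $\delta$ is contained in Corollary \ref{ident}. For the other two limits, Proposition \ref{upper} bounds the upper limit by $\bar\lambda_2$, so only lower bounds are needed. For $\gamma<2$ we have $r^{-\gamma}\le r^{-2}$ in $B^*$, whence $\bar\lambda_\gamma\ge\bar\lambda_2$. Next, the smooth function $v=r_\epsilon^{-k_*}$ satisfies
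$$\frac{v'}{r}=-k_*\frac{v}{r_\epsilon^2},\qquad v''=\Big(k_*(k_*+2)\frac{r^2}{r_\epsilon^2}-k_*\Big)\frac{v}{r_\epsilon^2}\le(k_*^2+k_*)\frac{v}{r_\epsilon^2}.$$
Therefore $F(D^2v)+h(k_*)r_\epsilon^{-2}v\le0$ in $B^*$, and in $B$ by continuity. This gives $\bar\lambda(F,r_\epsilon^{-2},B)\ge h(k_*)=\bar\lambda_2$.
\end{proof}

\begin{proof}[Proof of (iii)]
The inequalities $\M^-\le F\le\M^+$ do not require \eqref{rot}. They give $\bar\lambda_2(\M^+)\le\bar\lambda_2(F)\le\bar\lambda_2(\M^-)$, and we conclude by (i).
\end{proof}

\section{The case $\gamma>2$: proof of Theorem \ref{T3}}

Since $\mu_*\notin S$, Lemma \ref{basic}(ii) gives $0\le c_0\mu_*\le\rho^{\gamma-2}$ for all $\rho\in(0,\frac12]$. Letting $\rho\to0$, we obtain $\mu_*=0$. By Corollary \ref{ident}, $\bar\lambda_\gamma=\bar\lambda'_\gamma=0$. \qed

\end{document}
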